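\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Sob}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dimh}{dim_H}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Bad}{Bad}

\begin{document}

\title[Exceptions to the uniform Littlewood conjecture]{Eventually always hitting and the dimension of the exceptions to the uniform Littlewood conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The uniform Littlewood conjecture was recently disproved. We measure the size of its failure. The pairs with $\limsup_Q Q\min_{q\le Q}\|qx_1\|\|qx_2\|\ge c$ form a set of Hausdorff dimension $2-2c/\zeta(3)+o(c)$ as $c\to0$. For failure along a prescribed sequence of scales, we find the exact growth condition under which the exceptions have full dimension. For $m\times n$ matrices with $m+n\ge4$ they never have full dimension. The proofs adapt a thinning argument of Kirsebom, Kunde and Persson. They also show that finite intersections of sets of weighted badly approximable matrices have full dimension.
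\end{abstract}

\maketitle

\section{Introduction and setup}

Problems of \emph{uniform approximation} ask for a solution of a Diophantine inequality at every large scale. Their dynamical counterpart is the property, named by Kelmer \cite{Kel}, of \emph{eventually always hitting} a family of targets. This paper is about the uniform version of Littlewood's conjecture.

Let $m+n\ge3$, and let $\|\cdot\|$ denote the distance to the nearest integer. For a real $m\times n$ matrix $x$ with rows $x_1,\dots,x_m$ and for $Q\ge1$, put
\[
M(Q,x)=\min\Bigl\{\,\prod_{i=1}^m\|x_i\cdot q\| : q\in\Z^n\setminus\{0\},\ \prod_{j=1}^n\max(1,|q_j|)\le Q\,\Bigr\}.
\]
We speak of \emph{pairs} when $(m,n)=(2,1)$. In that case $M(Q,x)$ is the minimum of $\|qx_1\|\|qx_2\|$ over $1\le q\le Q$.

\begin{defn}[Exceptional sets]
For $c>0$ and a sequence $\Q=(Q_k)$ of numbers $Q_k\ge2$ increasing to infinity, let
\begin{align*}
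E(c)&=\Bigl\{x:\limsup_{Q\to\infty}QM(Q,x)\ge c\Bigr\}, & E&=\bigcup_{c>0}E(c),\\
E_\Q(c)&=\Bigl\{x:\liminf_{k\to\infty}Q_kM(Q_k,x)\ge c\Bigr\}, & E_\Q&=\bigcup_{c>0}E_\Q(c).
\end{align*}
\end{defn}

The set $E$ is the union of all the sets $E_\Q$. If $Q_{k+1}/Q_k$ is bounded, then for pairs $E_\Q$ is the set of exceptions to Littlewood's conjecture. This set has Hausdorff dimension zero, by Einsiedler, Katok and Lindenstrauss \cite{EKL}.

Bandi, Fregoli and Kleinbock \cite{BFK} proved that $E$ is a null set and asked whether it is empty. The assertion that it is empty became known as the uniform Littlewood conjecture. Schleischitz \cite{Sch} disproved it for pairs by showing that $E$ is residual; see also Moshchevitin \cite{Mos}. Shulga \cite{Shu} then showed that $E$ has positive dimension. Neckrasov, Wu and Yang \cite{NWY} proved that it has a winning property, and so has full dimension. In the other direction, Mirzadeh \cite{Mir} established a dimension drop for the sets $E(c)$.

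Two questions remain from this work. The first is the true size of the drop. The second is how the dimension of the exceptional set depends on the growth of the sequence of scales, which is asked in \cite[Problem~1.5]{NWY}. We study the second question for the sets $E_\Q$.

Our starting point is the proof of \cite[Theorem~4]{KKP}, where Kirsebom, Kunde and Persson bound the probability that an orbit of an interval map avoids a small target. They discard enough times to leave gaps of logarithmic length. They then multiply the avoidance probabilities, using a correlation estimate in which one function enters only through its $L^1$ norm. Our main tool, Theorem~\ref{thm:cond}, is an estimate of this one-sided kind on the space of lattices. It holds relative to the measure of the set of points that have so far avoided the target, even when that measure is exponentially small.

The proof of Theorem~\ref{thm:cond} iterates the device of averaging along a unipotent orbit, which is used in \cite{Ven,BG}. The induction in our lower bounds follows Peres and Schlag \cite{PS}. The use of quantitative non-divergence in such constructions is due to Beresnevich \cite{Ber}.

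\subsection{Main results for pairs and matrices}

\begin{theorem}[Pairs]\label{thm:pairs}
For pairs we have, as $c\to0$,
\[
\dimh E(c)=2-\frac{2}{\zeta(3)}\,c+o(c).
\]
\end{theorem}

This is the analogue of the first-order asymptotics of Hensley \cite{Hen} and Simmons \cite{Sim} for badly approximable numbers and matrices.

Call $\Q$ \emph{sparse} if the number of distinct values of $\lfloor\log_2Q_k\rfloor$ in $[R,2R]$ is bounded independently of $R$. Put
\[
L(u,R)=\max\{0,\min(u,2R-3u)\},\qquad
\sigma(\Q)=\limsup_{R\to\infty}\frac1R\sum_kL(\log_2Q_k,R).
\]

\begin{theorem}[Prescribed scales]\label{thm:scales}
There is an absolute constant $\delta_0>0$ such that the following holds for pairs.
\begin{enumerate}[label=(\alph*)]
\item If $\Q$ is sparse, then $\dimh E_\Q=2$.
\item If $\Q$ is not sparse, then $\dimh E_\Q\le2-\delta_0$.
\item If $\Q$ is sparse and $Q_{k+1}/Q_k\to\infty$, then, as $c\to0$,
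\[
\dimh E_\Q(c)=2-\frac{4\sigma(\Q)}{\zeta(3)}\,c+o(c).
\]
\end{enumerate}
\end{theorem}

For example, if $Q_{k+1}=Q_k^\vartheta$, then $E_\Q$ has full dimension for every $\vartheta>1$, and $\sigma(\Q)=\vartheta/(2\vartheta-2)$ when $\vartheta\ge4/3$. Parts (a) and (b) decide exactly when the dimension is full. We do not determine its value in case (b).

\begin{theorem}[Larger matrices]\label{thm:higher}
If $m+n\ge4$, then $\dimh E<mn$.
\end{theorem}

The method also applies to a problem with weights. Let $\omega=(\omega_1,\dots,\omega_{m+n})$ be positive, and suppose that its first $m$ entries and its last $n$ entries each sum to $1$. Let $\Bad(\omega)$ be the set of $x$ with
\[
\inf_{q\in\Z^n\setminus\{0\}}\ \max_i\|x_i\cdot q\|^{1/\omega_i}\,\max_j|q_j|^{1/\omega_{m+j}}>0.
\]

\begin{theorem}[Weights]\label{thm:weights}
Every finite intersection of sets $\Bad(\omega)$ has Hausdorff dimension $mn$.
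\end{theorem}

For pairs this contains Schmidt's conjecture, which was proved in \cite{BPV}. For vectors in higher dimension it is due to Beresnevich \cite{Ber}. We know of no earlier proof when $m,n\ge2$.

\subsection{Structure of the paper}

Section~\ref{sec:prelim} fixes notation and states the results that we quote. Section~\ref{sec:general} contains Theorem~\ref{thm:cond} and two further general tools. All upper bounds are proved in Section~\ref{sec:upper}, and all lower bounds in Section~\ref{sec:lower}.

\section{Preliminaries on the space of lattices}\label{sec:prelim}

The sets above are periodic, so we work in the cube $[0,1)^{mn}$, with Lebesgue measure $|\cdot|$. Dyadic intervals and cubes of \emph{generation} $j$ are half-open and have side $2^{-j}$. The constants $C$ and the implied constants depend only on $m$ and $n$, unless we say otherwise.

The closed sets $V(Q,c)=\{x:QM(Q,x)\ge c\}$ satisfy
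\begin{equation}\label{eq:mono}
V(Q,c)\subset V(Q',cQ'/Q)\qquad(1\le Q'\le Q).
\end{equation}

Let $d=m+n$. Let $X$ be the space of unimodular lattices in $\R^d$, and let $\mu$ be its invariant probability measure. We write $\lambda(\Lambda)$ for the smallest supremum norm of a nonzero vector of $\Lambda$, and we put
\[
\Lambda_x=\{(xq-p,q):p\in\Z^m,\ q\in\Z^n\}.
\]
Let $\mathfrak a$ be the space of $t\in\R^d$ with $t_1+\dots+t_m=t_{m+1}+\dots+t_d$, and denote this common sum by $\langle t\rangle$. Put
\[
a_t=\operatorname{diag}(2^{t_1},\dots,2^{t_m},2^{-t_{m+1}},\dots,2^{-t_d}),\qquad
\rho_{ij}(t)=t_i+t_{m+j},\qquad\rho=\rho_{11}.
\]
For pairs we omit $t_3=t_1+t_2$ and write $t=(t_1,t_2)$ and $\rho_i=\rho_{i1}$.

Adding $y$ to $x_{ij}$ multiplies $a_t\Lambda_x$ by the elementary matrix with entry $2^{\rho_{ij}(t)}y$ in position $(i,m+j)$. We write $U_y$ for the elementary matrix with entry $y$ in position $(1,m+1)$. In particular,
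\begin{equation}\label{eq:perturb}
\lambda(a_t\Lambda_{x'})\le(2n+1)\lambda(a_t\Lambda_x)\quad\text{if }|x'_{ij}-x_{ij}|\le2^{1-\rho_{ij}(t)}\text{ for all }i,j.
\end{equation}
If $t\ge0$, then every nonzero vector of $a_t\Lambda_x$ with $q=0$ has norm at least $1$. Hence, for $c<1$,
\begin{equation}\label{eq:cusp}
t\ge0\ \text{ and }\ \lambda(a_t\Lambda_x)<c^{1/m}\quad\Longrightarrow\quad x\notin V(2^{\langle t\rangle},c).
\end{equation}

Let $\mathcal A=\R+C_c^\infty(X)$, and let $\Sob$ be the $C^k$-norm on $\mathcal A$ for a fixed large $k$. We have $\Sob(ff')\ll\Sob(f)\Sob(f')$, and composition with a matrix increases $\Sob$ at most polynomially in the norm of the matrix. Suppose that $A\subset X$ has relatively compact complement. Convolving $1_A$ with a smooth probability density on the $\eps$-ball about the identity gives $f\in\mathcal A$ with
\[
0\le f\le1,\qquad\mu(f)=\mu(A),\qquad\Sob(f)\ll\eps^{-C}.
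\]
We call $f$ the \emph{$\eps$-smoothing} of $A$. We also write $f_t(x)=f(a_t\Lambda_x)$ and $\av_SF=|S|^{-1}\int_SF(x)\,dx$.

We use four known results.

\subsection*{Equidistribution} By Bj\"orklund and Gorodnik \cite[Theorem~1.1]{BG} there is $\delta'>0$ such that, for $f,f'\in\mathcal A$ and $t,t'\ge0$,
\begin{align*}
\textstyle|\int f_t\,dx-\mu(f)|&\ll2^{-\delta'\min t}\,\Sob(f),\\
\textstyle|\int f_tf'_{t'}\,dx-\mu(f)\mu(f')|&\ll2^{-\delta'\min(\min t,\,\min t',\,|t-t'|)}\,\Sob(f)\Sob(f').
\end{align*}
Let $\min t\to\infty$ with $s=t'-t$ fixed, and compare the two estimates. This gives
\begin{equation}\label{eq:mix}
|\mu(f\cdot f'\circ a_s)-\mu(f)\mu(f')|\ll2^{-\delta'|s|}\,\Sob(f)\Sob(f').
\end{equation}
Now put $w=\min(\min t,\min t')$. If $|t'-t|$ is at most a small multiple of $w$, apply the first estimate to $f\cdot f'\circ a_{t'-t}$. Otherwise combine the second estimate with \eqref{eq:mix}. In both cases, for some $\delta_1\in(0,1)$,
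\begin{equation}\label{eq:top}
\Bigl|\int f_tf'_{t'}\,dx-\mu(f\cdot f'\circ a_{t'-t})\Bigr|\ll2^{-\delta_1w}\,\Sob(f)\Sob(f').
\end{equation}

\subsection*{Decay along a root group} Let $H\cong\SL_2(\R)$ act on the coordinates $1$ and $m+1$, and let $W$ generate its rotation subgroup. Since $d\ge3$, the group $H$ lies in a subgroup $H\ltimes\R^2$. By Moore's theorem, $\R^2$ fixes no nonzero vector of $L^2_0(X)$. So the representation of $H$ on $L^2_0(X)$ is tempered \cite[Chapter~V, \S3]{HT}, and for $F\in\mathcal A$ we have
\begin{equation}\label{eq:root}
|\mu(F\cdot F\circ U_y)-\mu(F)^2|\ll(1+|y|)^{-1/2}\bigl(\sup|F|+\sup|WF|\bigr)^2.
\end{equation}

\subsection*{Mean values} For $d=3$ we use the formulas of Siegel and Rogers \cite{Rog}. The mean number of primitive lattice vectors in a Borel set $\Omega$ is $\vol(\Omega)/\zeta(3)$. The mean number of linearly independent pairs of primitive vectors in $\Omega\times\Omega'$ is $\vol(\Omega)\vol(\Omega')/\zeta(3)^2$. Siegel's formula also gives $\mu\{\lambda<\eps\}\ll\eps^d$ in every dimension.

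\subsection*{Non-divergence} Consider pairs. Fix $t$ and $x_2$, and let $x_1$ range over an interval $J$. Each nonzero subgroup of $\Z^3$ gives a vector in an exterior power of $a_t\Lambda_x$, and the coordinates of this vector are affine in $x_1$. Suppose that for every subgroup the supremum norm of this vector is at least $1/3$ somewhere on $J$. Then, by Kleinbock and Margulis \cite[Theorem~5.2]{KM},
\begin{equation}\label{eq:KM}
|\{x_1\in J:\lambda(a_t\Lambda_x)<\eps\}|\ll\eps|J|\qquad(\eps>0).
\end{equation}

\section{General results on surviving sets}\label{sec:general}

\subsection{Equidistribution conditional on survival}

\begin{defn}[Slow chains]
A \emph{segment} of generation $j$ is obtained by letting $x_{11}$ range over a dyadic interval of generation $j$ while the other entries are fixed. A Borel set has \emph{width} $j$ if it is a union of such segments. A chain $[0,1)^{mn}=S_0\supset S_1\supset\dots\supset S_r$ is \emph{$\eta$-slow} if each $S_j$ has width $j$ and $|S_j|\ge2^{-\eta}|S_{j-1}|$.
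\end{defn}

A set of width $j$ has subsets of width $j$ of every smaller measure, as one sees by cutting it in another coordinate. For chains made of dyadic cubes, any entry $x_{ij}$ may play the role of $x_{11}$.

\begin{theorem}\label{thm:cond}
There are $\eta_0,\delta\in(0,1)$ with the following property. Let $S_0\supset\dots\supset S_r$ be $\eta_0$-slow. Let $t,t'\in\mathfrak a$ satisfy $\rho(t)=\rho(t')=r+g$ for an integer $g$, and put $w=\min(\min t,\min t')$. Assume that
\[
0\le g\le\delta w\qquad\text{and}\qquad|S_r|\ge2^{-\delta w}.
\]
Then, for all $f,f'\in\mathcal A$,
\begin{equation}\label{eq:cond}
\bigl|\av_{S_r}(f_tf'_{t'})-\mu(f\cdot f'\circ a_{t'-t})\bigr|\ll2^{-\delta g}\,\Sob(f)\Sob(f').
\end{equation}
\end{theorem}

Taking $t'=t$ and $f'=1$ gives the estimate for a single function. Note that no regularity of $S_r$ is assumed in the other coordinates.

\begin{proof}
For $j\le r$, let $D(j)$ be the supremum of the left side of \eqref{eq:cond}, with $S_j$ in place of $S_r$, over all $f,f'$ with $\Sob(f),\Sob(f')\le1$. Then $D(j)\le2$, and $D(0)\ll2^{-\delta_1w}$ by \eqref{eq:top}. We first show that, for $0\le i\le j\le r$ and $\gamma=\rho(t)-j$,
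\begin{equation}\label{eq:rec}
D(j)\ll\Big(\frac{|S_i|}{|S_j|}\Big)^{1/2}\bigl(2^{-\gamma/4}+2^{C_1\gamma}D(i)\bigr)^{1/2},
\end{equation}
where $C_1\ge1$ is a constant.

Put $F=f\cdot f'\circ a_{t'-t}$, so that $F_t=f_tf'_{t'}$. Put also
\[
T=2^{\gamma/2},\qquad\bar F=\frac1T\int_0^T\bigl(F\circ U_y-\mu(F)\bigr)\,dy.
\]
Replacing $F$ by $F\circ U_y$ amounts to shifting $x_{11}$ by $y2^{-\rho(t)}\le2^{-\gamma/2}2^{-j}$. Since $S_j$ has width $j$, we get
\[
|\av_{S_j}F_t-\mu(F)|\le|\av_{S_j}\bar F_t|+2\cdot2^{-\gamma/2}
\le\Big(\frac{|S_i|}{|S_j|}\av_{S_i}\bar F_t^2\Big)^{1/2}+2\cdot2^{-\gamma/2}.
\]

As $\rho(t'-t)=0$, the element $a_{t'-t}$ commutes with $H$. This has two consequences. First, $\sup|WF|\ll1$ uniformly in $t'-t$, so \eqref{eq:root} gives $\mu(\bar F^2)\ll T^{-1/2}$. Second, $F\circ U_y$ and $(F\circ U_y)(F\circ U_{y'})$ again have the form $\phi\cdot\phi'\circ a_{t'-t}$, with $\Sob(\phi)\Sob(\phi')\ll2^{C_1\gamma}$. Expanding the square, we find
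\[
\av_{S_i}\bar F_t^2=\mu(\bar F^2)+O\bigl(2^{C_1\gamma}D(i)\bigr).
\]
This proves \eqref{eq:rec}.

Fix an integer $A\ge16C_1+4$, and set
\[
\gamma_*=\frac{\delta_1w}{C_1+1},\qquad\eta_0=\frac1{8A},\qquad\delta=\frac{\delta_1}{8A(C_1+1)}.
\]
We claim that $D(j)\le B2^{-\gamma/16}$ whenever $j\le r$ and $\gamma=\rho(t)-j\le\gamma_*$, where $B\ge2$ is a constant. The theorem is the case $j=r$. The claim is trivial for $\gamma=0$. For the other values we use downward induction on $\gamma$.

If $\gamma_*/A\le\gamma\le\gamma_*$, take $i=0$ in \eqref{eq:rec}. We have $|S_j|\ge2^{-\delta w}\ge2^{-\gamma/8}$ and $2^{C_1\gamma}D(0)\ll2^{-\gamma}$. Hence $D(j)\ll2^{-\gamma/16}$.

If $1\le\gamma<\gamma_*/A$, take $i=\rho(t)-A\gamma$. This is nonnegative because $\gamma_*\le w\le\rho(t)$. Slowness gives $|S_i|/|S_j|\le2^{\gamma/8}$, and the induction hypothesis gives $2^{C_1\gamma}D(i)\le B2^{-\gamma/4}$. Hence $D(j)\le C(1+B)^{1/2}2^{-\gamma/16}$. This proves the claim if $B$ is large enough.
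\end{proof}

\subsection{An estimate up to the boundary}

Theorem~\ref{thm:cond} gives nothing when $\min t$ is small. For pairs we need a crude bound in that range as well. In this subsection $(m,n)=(2,1)$, so that $\rho(t)=2t_1+t_2$. We put
\[
B(t,g)=\{x:\lambda(a_t\Lambda_x)<2^{-g}\}.
\]

\begin{lemma}\label{lem:short}
Let $t\ge0$ and $D\ge0$. Put $s=\min(t_2,D/3)$ and $t^*=t+(s/2,-s)$. Suppose that $a_t\Lambda_x$ contains a vector $v$ with $v_3\ne0$, $|v_2|\le3$ and $|v_1|,|v_3|\le3\cdot2^{-D}$. Then $\lambda(a_{t^*}\Lambda_x)\ll2^{-D/3}$.
\end{lemma}

\begin{proof}
The image of $v$ in $a_{t^*}\Lambda_x$ has first and third coordinates $O(2^{-5D/6})$. If $s=D/3$, its second coordinate is $O(2^{-D/3})$, and we are done. Otherwise $t_2^*=0$, so the lattice also contains $(0,1,0)$. These two vectors span a planar lattice of covolume $O(2^{-5D/6})$, and Minkowski's theorem applies.
\end{proof}

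We assume from now on that $\eta_0\le1/260$.

\begin{lemma}\label{lem:wall}
There is $g_0$ such that the following holds for $g\ge g_0$. Let $t\ge0$ satisfy $\rho(t)\le5t_1$, and suppose that $r=\lfloor\rho(t)-18g\rfloor\ge0$. Then every $\eta_0$-slow chain $S_0\supset\dots\supset S_r$ satisfies
\[
|S_r\cap B(t,g)|\ll2^{-g/2}|S_r|.
\]
\end{lemma}

\begin{proof}
We begin with a single step. Let $t\ge0$ and $t_1\ge13g$. Put $j=\lfloor\rho(t)-18g\rfloor$ and $2D=\rho(t)-j$, so that $9g\le D$ and $4D/3\le13g$. Consider a segment of generation $j$. Either \eqref{eq:KM} holds on it, or some subgroup of rank one or two has norm less than $1/3$ throughout it.

In rank one, let $v\in a_t\Lambda_x$ be the generator. Then $v_3\ne0$. Along the segment $v_1$ changes by $2^{2D}|v_3|$, so $|v_3|\le2^{-2D}$. Lemma~\ref{lem:short} therefore applies at $t-(D,0)$. It gives $\lambda(a_{t'}\Lambda_x)\ll2^{-D/3}$ on the whole segment, for a point $t'\ge0$ that depends only on $t$ and $D$.

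In rank two, let $w_{12},w_{13},w_{23}$ be the Pl\"ucker coordinates. Along the segment $w_{12}$ changes by $2^{2D}|w_{23}|$, so $|w_{23}|\le2^{-2D}$. At $t''=t+(-4D/3,2D/3)$ all three coordinates are at most $2^{-2D/3}$. By Minkowski's theorem, $\lambda(a_{t''}\Lambda_x)\ll2^{-D/3}$ on the whole segment.

We have $\rho(t')=\rho(t'')=j$ and $t_1',t_1''\ge t_1-13g$. If $g_0$ is large, it follows that every set $S$ of width $j$ satisfies
\begin{equation}\label{eq:step}
|S\cap B(t,g)|\le C2^{-g}|S|+|S\cap B(t',2g)|+|S\cap B(t'',2g)|.
\end{equation}

Now let $t$ be as in the statement. Put $g_i=2^ig$, and let $I\ge0$ be the least index with $26g_I>t_1$. We apply \eqref{eq:step} at the levels $i=0,\dots,I-1$. Each time, we first enlarge the current member of the chain to the one of the required width. This is allowed, because at level $i$ the first coordinate is at least $t_1-13g_i\ge13g_i$. At level $i$ there are $2^i$ terms. The sets that occur are $S_j$ with $0\le r-j\le40g_i$, so they have measure at most $2^{40\eta_0g_i}|S_r|$.

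At level $I$ we use a direct estimate. For $\tau\ge0$, summing over $1\le q<2^{\tau_1+\tau_2-g_I}$ gives $|B(\tau,g_I)|\le4\cdot2^{-3g_I}$. Moreover $r\le5t_1\le130g_I$, so $1\le2^{130\eta_0g_I}|S_r|$. Altogether,
\[
|S_r\cap B(t,g)|\ll|S_r|\sum_{i\le I}2^i2^{-g_i+130\eta_0g_i}\ll2^{-g/2}|S_r|.\qedhere
\]
\end{proof}

\subsection{A sufficient condition for large dimension}

\begin{prop}\label{prop:crit}
Let $0<\eta\le1$ and $\beta>0$. For $j\ge1$, let $Z_j$ be a union of dyadic cubes of generation $j$, and let $0\le p_j\le\eta/4$ satisfy $p_1+\dots+p_j\le\beta j$. Suppose that
\[
|S_{j-1}\cap Z_j|\le p_j|S_{j-1}|
\]
for every $\eta$-slow chain $S_0\supset\dots\supset S_{j-1}$ in which each $S_i$ is a union of dyadic cubes of generation $i$ and $|S_i|\ge2^{-3\beta i-1}$. Then the set
\[
F=\bigcap_j\overline{[0,1)^{mn}\setminus(Z_1\cup\dots\cup Z_j)}
\]
has Hausdorff dimension at least $mn-(1+\eta)\beta/\ln2$.
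\end{prop}

\begin{proof}
Suppose that the compact set $F$ has zero $s$-dimensional measure, where $0<s<mn-(1+\eta)\beta/\ln2$. Let $j_0$ be large. Cover $F$ by finitely many open cubes of side less than $2^{-j_0}$, such that the $s$-th powers of the sides sum to less than $1$. Let $Y_j$ be the union of the dyadic cubes of generation $j$ that meet a covering cube with side in $[2^{-j-1},2^{-j})$. Then $|Y_j|\ll2^{(s-mn)j}$, and $Y_j$ is empty for $j<j_0$. So we can choose $j_0$ such that
\[
y_j=2e^{(1+\eta)\beta j}|Y_j|\quad\text{satisfies}\quad\sum_jy_j\le\eta/4.
\]

Put $S_j=S_{j-1}\setminus(Z_j\cup Y_j)$. We show by induction that this chain is $\eta$-slow and that $|S_j|\ge\frac12e^{-(1+\eta)\beta j}\ge2^{-3\beta j-1}$. If this holds up to $j-1$, then step $j$ removes a proportion at most $p_j+y_j\le\eta/2$. Now $1-\eta/2\ge2^{-\eta}$, and $1-z\ge e^{-(1+\eta)z}$ for $0\le z\le\eta/2$. Both assertions follow for $j$.

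The closures of the sets $S_j$ therefore have a common point. It lies in $F$ and in none of the covering cubes, which is a contradiction.
\end{proof}

\section{Upper bounds for the Hausdorff dimension}\label{sec:upper}

For a finite set $\T\subset\mathfrak a$ of points $t\ge0$, write
\[
V_\T(c)=\bigcap_{t\in\T}V(2^{\langle t\rangle},c).
\]
We shall enclose this set in a slow chain. To keep the chain slow, we deliberately remove less at each step than we could.

\subsection{A dimension gap}

\begin{prop}\label{prop:gap}
For each $\theta>0$ there is $\delta_0=\delta_0(\theta,m,n)>0$ with the following property. For each $c\in(0,1)$ there is $K$ such that, for all large integers $R$, the following holds. Suppose that $\min t\ge\theta R$ and $\max_{i,j}\rho_{ij}(t)\le R$ for all $t\in\T$. Suppose also that, for at least $\theta R$ integers $j$, the set $\{t\in\T:\rho(t)=j\}$ contains $K$ points at mutual distance at least $1$. Then $V_\T(c)$ meets at most $2^{(mn-\delta_0)R}$ dyadic cubes of generation $R$.
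\end{prop}

\begin{proof}
Put $\eta=\min(\eta_0,\delta/2,\delta\theta)$. Fix a nonzero $f\in\mathcal A$ with $f\ge0$, supported where $\lambda<c^{1/m}/(2n+1)$. Let $V^*$ be the union of the cubes of generation $R$ that meet $V_\T(c)$. If $t\in\T$, $\rho(t)=j$ and $f_t(x)>0$, then the segment of generation $j$ through $x$ misses $V^*$. This follows from \eqref{eq:perturb} and \eqref{eq:cusp}.

We construct sets $S_j\supset V^*$ for $j\le R$. At each of the given integers $j$ we arrange that $|S_j|=2^{-\eta}|S_{j-1}|$. At all other $j$ we put $S_j=S_{j-1}$. Such a chain is $\eta$-slow, and $|S_j|\ge2^{-\delta\theta R}$.

Let $j$ be one of the given integers. Let $N$ be the sum of $f_t$ over the $K$ corresponding points. Expand the square below and use Theorem~\ref{thm:cond} and \eqref{eq:mix}. For fixed $g\ge1$ and large $R$ this gives
\[
\av_{S_{j-g}}\bigl(N-K\mu(f)\bigr)^2\ll_fK+K^22^{-\delta g}.
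\]
By Chebyshev's inequality,
\[
|S_{j-1}\cap\{N=0\}|\ll_f2^{\eta g}\bigl(K^{-1}+2^{-\delta g}\bigr)|S_{j-1}|.
\]
Choose first $g$ and then $K$ so large that the left side is at most $\frac12|S_{j-1}|$. Then at least half of $S_{j-1}$ consists of segments of generation $j$ that miss $V^*$. Since $1-2^{-\eta}\le\frac12$, we can define $S_j$.

In the end $|V^*|\le2^{-\eta\theta R}$, so we may take $\delta_0=\eta\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scales}(b)]
By \eqref{eq:mono} we may assume that the numbers $u_k=\log_2Q_k$ are distinct integers. It is enough to bound the dimension of $\bigcap_{k\ge k_0}V(Q_k,c)$, uniformly in $c$ and $k_0$.

Take $\theta=1/20$, and let $K$ be as in Proposition~\ref{prop:gap}. Since $\Q$ is not sparse, there are arbitrarily large $u$ such that $[u,1.1u]$ contains $K$ of the $u_k$. Put $R=\lceil3u\rceil$. Let $\T$ consist of the points $(j-u_k,2u_k-j)$, for these $k$ and for all integers $j\in[1.4u,1.6u]$. Proposition~\ref{prop:gap} applies to $\T$. So the lower box dimension of the intersection is at most $2-\delta_0$.
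\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:higher}]
The convex set $\{t\in\mathfrak a:t>0,\ \langle t\rangle=1\}$ has dimension $d-2\ge2$, and $\rho$ is not constant on it. Fix a closed ball inside it and dilate the ball by a large integer $u$. For $\gg u$ integers $j$, the slice $\rho=j$ of the dilated ball contains a line segment of length $\gg u$. Moreover $\min t\gg u$ on the dilated ball.

So Proposition~\ref{prop:gap} applies with $R=2u$ and with $\theta$ independent of $c$. Thus $V(2^u,c)$ meets at most $2^{2u(mn-\delta_0)}$ cubes of generation $2u$ when $u$ is large. By \eqref{eq:mono}, $E$ is contained in a countable union of sets $\limsup_uV(2^u,c)$. Hence $\dimh E\le mn-\delta_0$.
\end{proof}

\subsection{The sharp bound for pairs}

Let $(m,n)=(2,1)$, and put
\[
\kappa=\frac4{\zeta(3)},\qquad
\Omega_c=\{v\in\R^3:|v_1v_2|<c,\ 1<|v_2|\le2,\ 0<v_3\le1\}.
\]
Then $\vol(\Omega_c)/\zeta(3)=\kappa c\ln2$. If $a_t\Lambda_x$ meets $\Omega_c$, then $x\notin V(2^{\langle t\rangle},c)$. From now on $o(1)$ refers to $c\to0$, and $\ell$ is the least integer with $2^{-\ell}\le c^2/2$.

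\begin{lemma}\label{lem:targets}
For small $c$ there are $f^\pm\in\mathcal A$ with $0\le f^\pm\le1$, $\Sob(f^\pm)\le c^{-C}$ and $\mu(f^\pm)=(1+o(1))\kappa c\ln2$, which have the following properties. Here $t\ge0$ and $|x_i'-x_i|\le c^22^{-\rho_i(t)}$ for $i=1,2$.
\begin{enumerate}[label=(\alph*)]
\item If $f^-_t(x)>0$, then $x'\notin V(2^{\langle t\rangle},c)$.
\item If $a_t\Lambda_{x'}$ has a primitive vector in $\Omega_c$, then $f^+_t(x)=1$.
\item We have $\mu(f^-\cdot f^-\circ a_{(j,-j)})\ll c^2$ for every integer $j\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Omega^+$ and $\Omega^-$ be obtained from $\Omega_c$ by adding and by removing the $c^{3/2}$-neighbourhood of its boundary. This changes the volume by $O(c^{3/2})$. Let $A^\pm$ be the set of lattices that have a primitive vector in $\Omega^\pm$ or satisfy $\lambda<c$. The mean value formulas give $\mu(A^\pm)=\kappa c\ln2+O(c^{3/2})$. Let $f^\pm$ be the $c^2$-smoothing of $A^\pm$.

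The smoothing and the passage from $x$ to $x'$ move bounded vectors by $O(c^2)$. This gives (b). It also shows that, in (a), the lattice $a_t\Lambda_{x'}$ meets $\Omega_c$ or has $\lambda<2c$. In the second case we apply \eqref{eq:cusp}.

For (c), note that $\Omega_c$ and $a_{(j,-j)}^{-1}\Omega_c$ are disjoint subsets of $\{v_3>0\}$. So a primitive vector in the first set and a primitive vector in the second are linearly independent. Rogers' formula and the bound $\mu\{\lambda<2c\}\ll c^3$ now give (c).
\end{proof}

\begin{prop}\label{prop:sharp}
Let $K\ge1$ and $\eps\in(0,1)$, and let $c$ be small in terms of $K$ and $\eps$. Then there is $d_0$ such that the following holds for all large integers $R$. Suppose that $\T$ lies on at most $K$ lines $\langle t\rangle=u$, whose values $u$ differ from each other by at least $d_0$. Suppose also that every $t\in\T$ satisfies
\[
\rho_1(t)\in\Z,\qquad\rho_1(t),\rho_2(t)\le R,\qquad\min t\ge\eps R.
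\]
Then $V_\T(c)$ meets at most $2^{2R+2\ell-(1-\eps)\kappa c(\#\T-\eps R)}$ dyadic squares of generation $R$.
\end{prop}

\begin{proof}
Write $f=f^-$. Let $V^*$ be the union of the squares of generation $R+\ell$ that meet $V_\T(c)$. By Lemma~\ref{lem:targets}(a), if $t\in\T$ and $f_t(x)>0$, then the segment of generation $\rho(t)+\ell$ through $x$ misses $V^*$.

We thin $\T$ into blocks separated by logarithmic gaps. Let $b=\lceil c^{-1/2}\rceil$ and $g=\lceil C_2\log_2(1/c)\rceil$, where $C_2$ is a large constant. Put
\[
\T_i=\{t\in\T:ib+g\le\rho(t)\le(i+1)b-\ell\},\qquad n_i=\#\T_i\le Kb.
\]
At most $K(g+\ell)(R/b+1)\le\eps R$ points of $\T$ are discarded.

We construct a chain $S_j\supset V^*$ which is constant for $ib\le j<(i+1)b$ and satisfies
\[
|S_{(i+1)b}|=2^{-(1-\eps)\kappa cn_i}|S_{ib}|.
\]
For small $c$, such a chain is $\eta_0$-slow and satisfies $|S_j|\ge2^{-\delta\eps R/2}$. So Theorem~\ref{thm:cond} is available in each of its uses below. Suppose that $S_{ib}$ has been constructed and that $n_i>0$.

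For $t\in\T_i$, Theorem~\ref{thm:cond} and the choice of $g$ give $\av_{S_{ib}}f_t\ge\mu(f)-c^2$.

Next let $t,t'\in\T_i$ be distinct, and put $j=\rho(t')-\rho(t)$. We can write $f_{t'}=f'_{t''}$, where $t''=t'-(j,-j)$ and $f'=f\circ a_{(j,-j)}$. Then $\rho(t'')=\rho(t)$ and $\Sob(f)\Sob(f')\le2^{Cb}$. Apply Theorem~\ref{thm:cond} on $S_{(i-A)b}$, where $A$ is an absolute constant so large that the error is at most $c^2$. Since $|S_{(i-A)b}|\le2|S_{ib}|$ for small $c$, we obtain
\[
\av_{S_{ib}}(f_tf_{t'})\le2\mu(f\cdot f\circ a_{t'-t})+2c^2\ll c^2.
\]
For points on the same line, the last step is Lemma~\ref{lem:targets}(c). For points on different lines, it follows from \eqref{eq:mix} if $d_0$ is large.

By Bonferroni's inequality, the proportion of $S_{ib}$ on which some $f_t$ with $t\in\T_i$ is positive is at least
\[
n_i\bigl(\mu(f)-O(Kbc^2)\bigr)\ge(1-\eps)n_i\kappa c\ln2\ge1-2^{-(1-\eps)\kappa cn_i}.
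\]
The segments of generation $(i+1)b$ through these points miss $V^*$. So we can define $S_{(i+1)b}$.

In the end $|V^*|\le2^{-(1-\eps)\kappa c(\#\T-\eps R)}$, and the proposition follows.
\end{proof}

On the line $\langle t\rangle=u$, the conditions $t\ge0$ and $\rho_1(t),\rho_2(t)\le R$ confine $\rho_1(t)$ to an interval of length $L(u,R)$. This is how the function $L$ enters.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:pairs}]
Fix a small $\eps>0$ and put $c'=c/(1+\eps)^2$. By \eqref{eq:mono}, each point of $E(c)$ lies in $V((1+\eps)^k,c')$ for infinitely many $k$. Write $(1+\eps)^k=2^u$ and $R=\lceil2u\rceil$. Apply Proposition~\ref{prop:sharp} to all admissible points on the line $\langle t\rangle=u$. There are $(\frac12-O(\eps))R$ of them. Summing over $k$, we get
\[
\dimh E(c)\le2-\bigl(\tfrac12-O(\eps)\bigr)\kappa c
\]
for small $c$. Since $\eps$ is arbitrary and $\kappa/2=2/\zeta(3)$, the bound follows.
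\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:scales}(c)]
Put $u_k=\log_2Q_k$. Under our assumptions each interval $[R,2R]$ contains at most $K$ of the $u_k$, for some $K$. The set $E_\Q(c)$ is contained in the union over $k_0$ of the sets $\bigcap_{k\ge k_0}V(Q_k,(1-\eps)c)$.

Take large integers $R$ along which the upper limit $\sigma(\Q)$ is attained. Let $\T$ consist of all admissible points on the lines with $\eps R\le u_k\le R$. There are $O(K\log(2/\eps))$ such lines, and their mutual distances tend to infinity with $R$. The $u_k$ below $\eps R$ sum to at most $2K\eps R$. Therefore
\[
\#\T\ge\bigl(\sigma(\Q)-O(K\eps\log(2/\eps))\bigr)R.
\]
By Proposition~\ref{prop:sharp}, for small $c$ each of the intersections has lower box dimension at most $2-\kappa c\,(\sigma(\Q)-O(K\eps\log(2/\eps)))$. Since $\eps$ is arbitrary, the bound follows.
\end{proof}

\section{Lower bounds for the Hausdorff dimension}\label{sec:lower}

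\subsection{Pairs}

\begin{prop}\label{prop:lower}
Let $Q_k=2^{u_k}$, and suppose that each interval $[R,2R]$ contains at most $K$ of the $u_k$. Let $\eps\in(0,1)$, and let $c$ be small in terms of $K$ and $\eps$. Then there is $k_0$ such that
\[
\dimh\bigcap_{k\ge k_0}V(Q_k,c)\ge2-\kappa c\,(\sigma(\Q)+3\eps).
\]
\end{prop}

\begin{proof}
Write $\sigma=\sigma(\Q)$, and note that $\sigma\le2K$. We apply Proposition~\ref{prop:crit} with
\[
\eta=c^{1/30},\qquad\beta=(\sigma+2\eps)\kappa c\ln2.
\]
We also put $\theta=c^{53/54}$. The index $k_0$ is taken large in terms of all the other parameters, and only $k\ge k_0$ is considered.

\emph{The sets to be removed.} Let $u=u_k$, and suppose that $x\notin V(2^u,c)$. Then there is a primitive vector $(z_1,z_2,q)\in\Lambda_x$ with
\[
1\le q\le2^u,\qquad|z_1|,|z_2|\le\tfrac12,\qquad|z_1z_2|<c2^{-u}.
\]
We describe the case $|z_1|\le|z_2|$. The other case is treated by exchanging the two coordinates throughout, and it contributes a second family of the same kind.

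A \emph{cell} is a point $t$ with $\langle t\rangle=u$, $\rho(t)\in\Z$ and $0\le t_2<u/2+1$. The cell with $t_2\ge u/2$ is \emph{central}. If $2^{t_2}|z_2|\le2$ at the central cell, then there $a_t\Lambda_x$ has a vector in the box
\[
\Omega_c'=\{v:|v_1|\le\sqrt c,\ |v_2|\le2,\ 0<v_3\le1\}.
\]
Otherwise $1<2^{t_2}|z_2|\le2$ at some other cell. There $a_t\Lambda_x$ has a primitive vector in $\Omega_c\subset\Omega_c'$.

Call a cell \emph{regular} if $\theta u\le t_2<u/2$, and \emph{exceptional} otherwise. The \emph{hole} of a regular cell is the set of $x$ for which $a_t\Lambda_x$ has a primitive vector in $\Omega_c$. The hole of an exceptional cell is the set of $x$ for which $a_t\Lambda_x$ meets $\Omega'_c$. We have just shown that the holes of the two families cover the complement of $V(2^u,c)$.

Let $Z(t)$ be the union of the squares of generation $\rho(t)+\ell$ that meet the hole of $t$. Let $Z_j$ be the union of the sets $Z(t)$ with $\rho(t)+\ell=j$, over both families. Every cell has $u\le\rho(t)\le2u$, so at most $2K$ cells contribute to $Z_j$. The set $F$ of Proposition~\ref{prop:crit} is contained in $\bigcap_{k\ge k_0}V(Q_k,c)$, since the sets $V(Q_k,c)$ are closed.

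Now let $S_0\supset\dots\supset S_{j-1}$ be a chain as in Proposition~\ref{prop:crit}, and let $t$ be a cell with $\rho(t)+\ell=j$. Since $\eta\log(1/c)\to0$, we have
\begin{equation}\label{eq:ratio}
|S_r|=(1+o(1))|S_{j-1}|\qquad\text{whenever }0<j-r\ll\log(1/c).
\end{equation}

\emph{Regular cells.} Here $\rho_2(t)\le\rho_1(t)$, so $f^+_t=1$ on $Z(t)$ by Lemma~\ref{lem:targets}(b). Put $r=\rho(t)-g$, with $g=\lceil C_2\log_2(1/c)\rceil$ as before. We have $\min t\ge\theta u$ and $\beta=o(\theta)$. Hence
\[
|S_r|\ge2^{-6\beta u-1}\ge2^{-\delta\min t}.
\]
Theorem~\ref{thm:cond} and \eqref{eq:ratio} give
\begin{equation}\label{eq:reg}
|S_{j-1}\cap Z(t)|\le\bigl(\mu(f^+)+c^2\bigr)|S_r|\le(1+o(1))\,\kappa c\ln2\,|S_{j-1}|.
\end{equation}

\emph{Exceptional cells.} Here $\rho_2(t)\le\rho_1(t)+2$. So for $x\in Z(t)$ the lattice $a_t\Lambda_x$ has a vector with $|v_1|\le2\sqrt c$, $|v_2|\le3$ and $0<v_3\le1$. Define $D$ by $2^{-D}=c^{1/4}$, and apply Lemma~\ref{lem:short} at $t+(D,0)$. For small $c$ this gives
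\[
Z(t)\subset B(t^*,g'),\qquad\text{where }2^{-g'}=c^{1/13}.
\]
The point $t^*\ge0$ satisfies $\rho(t^*)=\rho(t)+2D\le5t_1^*$. The integer $r=\lfloor\rho(t^*)-18g'\rfloor$ is at most $\rho(t)$ and lies in the range of \eqref{eq:ratio}. By Lemma~\ref{lem:wall},
\begin{equation}\label{eq:exc}
|S_{j-1}\cap Z(t)|\le Cc^{1/26}|S_r|\le c^{1/27}|S_{j-1}|.
\end{equation}

\emph{Summation.} Let $p_j$ be the sum of the factors in \eqref{eq:reg} and \eqref{eq:exc} over the cells that contribute to $Z_j$. Then $p_j\le2Kc^{1/27}\le\eta/4$.

On the line $\langle t\rangle=u$, each family has at most $L(u,R)/2+1$ regular cells with $\rho(t)\le R$. Only $O(K\log R)$ lines have $u\le R$, and none does if $R<u_{k_0}$. So for large $k_0$ and every $R$, there are at most $(\sigma+\eps)R$ such cells in all. The number of exceptional cells with $\rho(t)\le R$ is at most $\sum_{u_k\le R}6\theta u_k\le12K\theta R$. Since $\theta c^{1/27}=c^{55/54}=o(c)$, we conclude that
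\[
p_1+\dots+p_R\le\bigl((1+o(1))(\sigma+\eps)\kappa c\ln2+o(c)\bigr)R\le\beta R.
\]
Proposition~\ref{prop:crit} now gives the lower bound $2-(1+\eta)(\sigma+2\eps)\kappa c$. For small $c$ this is at least $2-\kappa c(\sigma+3\eps)$.
\end{proof}

\begin{proof}[End of the proofs of Theorems~\ref{thm:pairs} and~\ref{thm:scales}]
The lower bound in Theorem~\ref{thm:scales}(c) is immediate from Proposition~\ref{prop:lower}.

For Theorem~\ref{thm:scales}(a), apply the proposition to the distinct integers $\lfloor\log_2Q_k\rfloor+1$. By \eqref{eq:mono}, the resulting set lies in $E_\Q(c/2)$. Now let $c\to0$.

For Theorem~\ref{thm:pairs}, take $u_k=2^{k^2}$. We have $L(u,R)\le R/2$, with equality when $R=2u$. Also $u_1+\dots+u_{k-1}=o(u_k)$. Hence $\sigma(\Q)=1/2$. Since $E_\Q(c)\subset E(c)$, we obtain $\dimh E(c)\ge2-\kappa c/2-o(c)$.
\end{proof}

\subsection{Weighted badly approximable matrices}

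\begin{proof}[Proof of Theorem~\ref{thm:weights}]
Rescale each of the finitely many weights $\omega\in\mathfrak a$ so that the largest of the numbers $\rho_{ik}(\omega)$ equals $1$. Let $\theta>0$ be the smallest entry that occurs after rescaling. By \cite{Kle}, we have $x\in\Bad(\omega)$ if and only if $\inf_{j\ge0}\lambda(a_{j\omega}\Lambda_x)>0$.

Put $\eta=\min(\eta_0,\delta/2)$, and let $0<\beta<\min(\eta/4,\delta\theta/6)$. Let $\eps>0$ be small and let $j_0$ be large. For $j\ge j_0$, let $Z_j$ be the union of the cubes of generation $j$ that contain a point with $\lambda(a_{j\omega}\Lambda_x)<\eps$ for one of the weights. For $j<j_0$, let $Z_j$ be empty.

Smoothing at a fixed scale gives $f\in\mathcal A$ with $f\ge0$, $\Sob(f)\ll1$ and $\mu(f)\ll\eps^d$, such that $f=1$ where $\lambda<(2n+1)\eps$. By \eqref{eq:perturb}, we have $1_{Z_j}\le\sum_\omega f_{j\omega}$.

Take a chain as in Proposition~\ref{prop:crit} and fix $g\ge1$. For $j\ge j_0$ we have $|S_{j-g}|\ge2^{-\delta\theta j}$ and $g\le\delta\theta j$. For each $\omega$, apply Theorem~\ref{thm:cond} on $S_{j-g}$, with the role of $x_{11}$ played by an entry $x_{ik}$ for which $\rho_{ik}(\omega)=1$. This gives
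\[
|S_{j-1}\cap Z_j|\ll2^{\eta g}\bigl(\eps^d+2^{-\delta g}\bigr)|S_{j-1}|,
\]
where the constant also depends on the number of weights.

Choose $g$, then $\eps$, and then $j_0$, so that the left side is at most $\beta|S_{j-1}|$. Proposition~\ref{prop:crit} applies with $p_j=\beta$. It yields a subset of the intersection of dimension at least $mn-3\beta$. Letting $\beta\to0$ completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BPV} D. Badziahin, A. Pollington and S. Velani, \emph{On a problem in simultaneous Diophantine approximation: Schmidt's conjecture}, Ann. of Math. 174 (2011).

\bibitem{BFK} P. Bandi, R. Fregoli and D. Kleinbock, \emph{Submanifold-genericity of $\R^d$-actions and uniform multiplicative Diophantine approximation}, arXiv:2504.02258.

\bibitem{Ber} V. Beresnevich, \emph{Badly approximable points on manifolds}, Invent. Math. 202 (2015).

\bibitem{BG} M. Bj\"orklund and A. Gorodnik, \emph{Effective multiple equidistribution of translated measures}, arXiv:2105.05468.

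\bibitem{EKL} M. Einsiedler, A. Katok and E. Lindenstrauss, \emph{Invariant measures and the set of exceptions to Littlewood's conjecture}, Ann. of Math. 164 (2006).

\bibitem{Hen} D. Hensley, \emph{Continued fraction Cantor sets, Hausdorff dimension, and functional analysis}, J. Number Theory 40 (1992).

\bibitem{HT} R. Howe and E.-C. Tan, \emph{Non-abelian harmonic analysis}, Springer, 1992.

\bibitem{Kel} D. Kelmer, \emph{Shrinking targets for discrete time flows on hyperbolic manifolds}, Geom. Funct. Anal. 27 (2017).

\bibitem{KKP} M. Kirsebom, P. Kunde and T. Persson, \emph{Shrinking targets and eventually always hitting points for interval maps}, arXiv:1903.06977.

\bibitem{Kle} D. Kleinbock, \emph{Flows on homogeneous spaces and Diophantine properties of matrices}, Duke Math. J. 95 (1998).

\bibitem{KM} D. Kleinbock and G. Margulis, \emph{Flows on homogeneous spaces and Diophantine approximation on manifolds}, Ann. of Math. 148 (1998).

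\bibitem{Mir} S. Mirzadeh, \emph{Dimension drop for superlevel sets of the uniform Littlewood constant}, arXiv:2611.17189.

\bibitem{Mos} N. Moshchevitin, \emph{A note on uniform version of Littlewood inequality and Fibonacci numbers}, arXiv:2605.26188.

\bibitem{NWY} V. Neckrasov, C. Wu and B. Yang, \emph{Winning property of counterexamples to uniform Littlewood's conjecture}, arXiv:2608.24401.

\bibitem{PS} Y. Peres and W. Schlag, \emph{Two Erd\H{o}s problems on lacunary sequences: chromatic number and Diophantine approximation}, Bull. Lond. Math. Soc. 42 (2010).

\bibitem{Rog} C. A. Rogers, \emph{Mean values over the space of lattices}, Acta Math. 94 (1955).

\bibitem{Sch} J. Schleischitz, \emph{Disproof of the uniform Littlewood conjecture}, arXiv:2603.12611.

\bibitem{Shu} N. Shulga, \emph{The uniform Littlewood conjecture fails on a set of positive Hausdorff dimension}, arXiv:2608.25059.

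\bibitem{Sim} D. Simmons, \emph{A Hausdorff measure version of the Jarn\'{\i}k--Schmidt theorem}, Math. Proc. Cambridge Philos. Soc. 164 (2018).

\bibitem{Ven} A. Venkatesh, \emph{Sparse equidistribution problems, period bounds and subconvexity}, Ann. of Math. 172 (2010).

\end{thebibliography}

\end{document}
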